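\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\zz}[1]{\left|\zeta\left(\tfrac12+i#1\right)\right|^2}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The divisor problem and the mean square of $\zeta(s)$]{An asymptotic formula for the mean value of $\Delta(t)|\zeta(1/2+it)|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11N37; 37A17}
\keywords{Riemann zeta-function, Dirichlet divisor problem, Hybrid mean values}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for $\int_0^T\Delta(t)|\zeta(1/2+it)|^2\,dt$, with the main term conjectured in the work of Ivi\'c and Zhai and with error $O(T\exp(-c\sqrt{\log T}))$. The same method evaluates $\sum_{n\le T}d(n)|\zeta(1/2+in)|^2$.
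\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest error terms in analytic number theory are defined by
\begin{gather*}
\sum_{n\le t}d(n)=t(\log t+2\gamma-1)+\Delta(t),\\
\int_0^T\zz{t}dt=T\left(\log\frac{T}{2\pi}+2\gamma-1\right)+E(T),
\end{gather*}
where $d(n)$ counts the divisors of $n$ and $\gamma$ is Euler's constant. Vorono\"i expanded $\Delta(t)$ into a series of oscillating terms in 1904, and Atkinson~\cite{Atk} found a similar expansion of $E(T)$ in 1949. Jutila~\cite{Jut83} developed the analogy between the two; see also~\cite[Chapters 3 and 15]{Ivic}.

Ivi\'c~\cite{Ivi16} and Ivi\'c and Zhai~\cite{IZ} studied how the two problems interact, through the hybrid mean values
\[
M_k(T)=\int_1^T\Delta^k(t)\zz{t}dt.
\]
For $2\le k\le8$ an asymptotic formula for $M_k(T)$, with a main term of the shape $T^{1+k/4}(c_1\log T+c_2)$, is proved in~\cite{IZ}; see~\cite{Zhai} for a recent survey. The case $k=1$ is different. The function $\Delta(t)$ is typically of size $t^{1/4}$ but its mean is $1/4$, so the expected main term is much smaller than the integral of the absolute value. It is conjectured, see~\cite{Ivi16,IZ}, that
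\begin{equation}\label{eq:conj}
M_1(T)=\frac T4\left(\log\frac{T}{2\pi}+2\gamma-1\right)+O\left(T^{\frac34+\varepsilon}\right).
\end{equation}
Ivi\'c and Zhai proved $M_1(T)\ll T\log^4T$. As far as we know this is the best result to date, and no asymptotic formula has been obtained. We establish both main terms of~\eqref{eq:conj}.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that
\[
\int_1^T\Delta(t)\zz{t}dt=\frac T4\left(\log\frac{T}{2\pi}+2\gamma-1\right)+O\left(Te^{-c\sqrt{\log T}}\right).
\]
\end{theorem}

The proof also shows that $d(n)$ and $|\zeta(1/2+in)|^2$ are uncorrelated. The mean square of $\zeta(s)$ over an arithmetic progression without the weight $d(n)$ was treated by Li and Radziwi\l\l~\cite{LR}.

\begin{theorem}\label{thm:discrete}
There is a constant $c>0$ such that
\[
\sum_{n\le T}d(n)\zz{n}=\int_1^T(\log t+2\gamma)\left(\log\frac{t}{2\pi}+2\gamma\right)dt+O\left(Te^{-c\sqrt{\log T}}\right).
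\]
\end{theorem}

\begin{corollary}\label{cor:E}
We have $\sum_{n\le T}d(n)E(n)=\pi T(\log T+2\gamma-1)+O(Te^{-c\sqrt{\log T}})$.
\end{corollary}

These results are unconditional. We do not reach the error term of~\eqref{eq:conj}, nor any power saving, and the obstacle to a power saving is Diophantine. The frequencies of $\Delta(t)$ are the numbers $2\pi b/a$, those of $|\zeta(1/2+it)|^2$ are the numbers $\log(h/k)$, and they resonate when they differ by about $1/T$. If $a,b,h,k\le B$, the theory of linear forms in logarithms separates them by $\exp(-C\log^2B)$. Every other error in our proof saves a power of $T$, so a separation $B^{-C}$ would give the error $O(T^{1-c})$ in all three statements.

After Parseval's identity, the Cauchy--Schwarz inequality bounds each dyadic range of frequencies by about $T$, and we need cancellation in every range. We write the two Fourier transforms as functions on the space of lattices, evaluated along two horocycles whose parameters are related by $x\mapsto e^{2\pi x}$. We then apply the effective equidistribution theorem of Lindenstrauss, Mohammadi and Wang~\cite{LMW}. This way of using unipotent flows comes from the work on quadratic forms of Eskin, Margulis and Mozes~\cite{EMM} and Marklof~\cite{Mar}, and in effective form from~\cite{LMW2}. It remains to show that our curve spends little time near closed orbits and rarely enters both cusps at once. Both facts follow from an elementary bound for the number of resonances, whose proof follows Huxley's idea~\cite{Hux} of treating linear fractional maps as major arcs. The lowest frequencies are handled by the formulas of Vorono\"i and Atkinson.

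In Section~\ref{sec:fourier} we pass to Fourier transforms and state the two estimates that we need (Propositions~\ref{prop:low} and~\ref{prop:band}). Resonances are counted in Section~\ref{sec:res} (Proposition~\ref{prop:res}), and joint equidistribution is proved in Section~\ref{sec:equi} (Proposition~\ref{prop:equi}). Section~\ref{sec:est} proves the two estimates, and Section~\ref{sec:proofs} deduces the theorems and the corollary.

\section{Passing to Fourier transforms}\label{sec:fourier}

We write $e(x)=e^{2\pi ix}$ and $\widehat F(x)=\int F(t)e(-xt)\,dt$. The letters $c$, $\kappa$, $C$ denote positive constants which may change from line to line. Let $T$ be large, $T\le T_1\le2T$, and
\[
\eta=10^{-3},\qquad Z_0=T^{-\frac12+\eta},\qquad f(x)=e^{2\pi x}.
\]
Fix a smooth real function $w$, supported in $(1/2,3)$ and equal to $1$ on $[3/4,5/2]$. Define
\begin{gather*}
F(t)=\left(\Delta(t)-\tfrac14\right)1_{(T,T_1]}(t),\qquad G(t)=w(t/T)\zz{t},\\
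S(x)=\sum_{T<n\le T_1}d(n)e(-nx),\qquad S_0(x)=\int_T^{T_1}(\log t+2\gamma)e(-xt)\,dt,\\
\Xi(x)=2\pi e^{\pi x}\sum_{m\ge1}d(m)\,w\left(\frac{2\pi mf(x)}{T}\right)e(-mf(x)).
\end{gather*}
Note that $\Xi(x)=0$ when $f(x)\ge T$. The classical bounds $\Delta(t)\ll t^{1/3+\varepsilon}$ and $E(t)\ll t^{1/2}\log t$, and the fourth moment of $\zeta(s)$, see~\cite{Ivic}, give
\begin{equation}\label{eq:norms}
\|F\|_2\ll T^{\frac56+\varepsilon},\qquad \|G\|_1\ll T\log T,\qquad\|G\|_2\ll T^{\frac12+\varepsilon}.
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:Fhat}
2\pi ix\widehat F(x)=S(x)-S_0(x)+O\left(T^{\frac13+\varepsilon}\right),\qquad S_0(x)\ll\frac{\log T}{|x|}.
\end{equation}
The next lemma is a smooth variant of the formula in~\cite[\S7.15]{Tit}.

\begin{lemma}\label{lem:Xi}
We have $\int_0^\infty|\widehat G(x)-\Xi(x)|^2\,dx\ll1$.
\end{lemma}

\begin{proof}
Let $K(s)=\int_0^\infty w(2\pi v/T)e(-v)v^{s-1}\,dv$. The sum in $\Xi(x)$ equals $\frac1{2\pi i}\int_{(2)}\zeta^2(s)K(s)f(x)^{-s}\,ds$. Move the contour to $\Re s=1/2$. Since $K(1),K'(1)\ll1$, for $x\ge0$ we obtain
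\[
\Xi(x)=\widehat{G_1}(x)+O\left((1+x)e^{-\pi x}\right),\qquad G_1(t)=\zeta^2\left(\tfrac12+it\right)K\left(\tfrac12+it\right).
\]
Write $\zeta(s)=\chi(s)\zeta(1-s)$. For $T/4\le t\le4T$, stationary phase at $v=t/2\pi$ (see~\cite[Theorem 7.7.5]{Hor}) and Stirling's formula give
\[
K\left(\tfrac12+it\right)=w(t/T)\chi\left(\tfrac12-it\right)+O(1/T).
\]
For other $t$, integration by parts gives $K(1/2+it)\ll(T+|t|)^{-2}$. Now
\[
\zeta^2\left(\tfrac12+it\right)\chi\left(\tfrac12-it\right)=\zz{t}\ll(1+|t|)^{\frac12}.
\]
Hence $\|G-G_1\|_2\ll1$, and Plancherel's theorem finishes the proof.
\end{proof}

An interval is \emph{admissible} if it has the form $I=[Z,Z+\min(Z,1)]$ with $Z>0$. It is \emph{central} if moreover $Z\ge Z_0$ and $f(Z)\le T^{1-\eta}$. A \emph{cut-off for $I$} is a smooth function $V$ supported in $I$ with $V^{(j)}\ll_j|I|^{-j}$ for $j\ge0$. Let $V_0(x)=V_*(x/Z_0)$, where $V_*$ is a fixed smooth even real function, equal to $1$ on $[-2,2]$ and supported in $[-4,4]$.

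\begin{proposition}\label{prop:low}
We have $\int_\R V_0(x)\widehat F(x)\overline{\widehat G(x)}\,dx\ll T^{1-\eta/3}$.
\end{proposition}

\begin{proposition}\label{prop:band}
Let $I$ be admissible with $Z\ge Z_0$, and let $V$ be a cut-off for $I$. Then
\begin{gather}
\int_I|\Xi(x)|^2\,dx\ll|I|\,T^{1+\varepsilon},\label{eq:Xi2}\\
\int_IV(x)S(x)\overline{\Xi(x)}\,dx\ll|I|\,Te^{-c\sqrt{\log T}}.\label{eq:band}
\end{gather}
\end{proposition}

The following lemma will allow us to smooth the sum $S(x)$.

\begin{lemma}\label{lem:short}
Let $16\le H\le T^\eta$, let $\mathcal K\subset[T/2,3T]$ be an interval of length at most $T/H$, and let $I$ be admissible with $Z\ge Z_0$. Then
\[
\int_I\Big|\sum_{n\in\mathcal K}d(n)e(-nx)\Big|^2dx\ll|I|\,T^{1+\varepsilon}H^{-\frac12}.
\]
\end{lemma}

\begin{proof}
If $|I|\ge H^{-1/2}$, use Parseval's identity on an interval of length one. Otherwise $I=[Z,2Z]$ with $Z<H^{-1/2}$. Put $F_*=\Delta1_{\mathcal K}$. As in~\eqref{eq:Fhat}, the sum equals $2\pi ix\widehat{F_*}(x)+O(T^{1/2-\eta}\log T)$. With $U=1/(4Z)$ we have $|e(xU)-1|\ge1$ on $I$, so
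\[
\int_I|\widehat{F_*}|^2\le\|F_*(\cdot+U)-F_*\|_2^2\ll\int_{\mathcal K}|\Delta(t+U)-\Delta(t)|^2\,dt+UT^{\frac23+\varepsilon}.
\]
Jutila~\cite{Jut84} proved that
\[
\int_Y^{Y+L}|\Delta(t+U)-\Delta(t)|^2\,dt\ll(LU+Y)Y^\varepsilon\qquad(1\le U\ll Y^{1/2}\ll L\le Y).
\]
Therefore $Z^2\int_I|\widehat{F_*}|^2\ll ZT^{1+\varepsilon}(H^{-1}+Z+T^{-1/3})$, which is enough.
\end{proof}

\section{The resonance lemma}\label{sec:res}

A \emph{$(B,\tau)$-resonance} is a pair of positive reduced fractions $b/a$, $h/k$ with
\[
a\le B,\qquad hk\le B^2,\qquad|x-\xi|\le\tau,\qquad\text{where}\quad x=\frac ba,\quad\xi=\frac1{2\pi}\log\frac hk.
\]
We say that it lies in $I$ if $x\in I$. We will use Mahler's theorem~\cite{Mah},
\begin{equation}\label{eq:mahler}
|q\pi-p|\ge q^{-41}\qquad(p,q\in\Z,\ q\ge2).
\end{equation}

\begin{proposition}[Resonance lemma]\label{prop:res}
Let $B\ge1$ and $\tau B^2\le1$. The number of $(B,\tau)$-resonances in an admissible interval $I$ is
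\[
\ll B^2|I|\left(\tau B^2+B^{-1}\right)^{\frac1{200}}.
\]
\end{proposition}

We first record two properties of the space $\mathcal E$ spanned over $\R$ by $e^{\pm\pi x}$ and $xe^{\pm\pi x}$. We write $\|g\|_J=\sup_J|g|$.

\begin{lemma}\label{lem:remez}
Let $0\ne g\in\mathcal E$ and let $J$ be an interval with $|J|\le1$.
\begin{enumerate}
\item[(a)] If $0\le j\le3$ and $x$ is within $|J|$ of $J$, then $g^{(j)}(x)\ll|J|^{-j}\|g\|_J$.
\item[(b)] The set $\{x\in J:|g(x)|\le\sigma\|g\|_J\}$ is a union of $O(1)$ intervals of total length $O(\sigma^{1/3}|J|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $J$ is rescaled to $[0,1]$, the function $g$ solves $(\partial^2-\lambda^2)^2g=0$ with $\lambda=\pi|J|$. The solutions depend continuously on $\lambda\in[0,\pi]$. By compactness, $\|g\|_{[0,1]}\asymp\max_{j\le3}|g^{(j)}(x)|$ uniformly for $x\in[-1,2]$, which gives (a). It also follows that $[0,1]$ splits into $O(1)$ intervals on each of which one of $|g|,|g'|,|g''|,|g'''|$ is $\gg\|g\|_{[0,1]}$. This gives the length in (b). Finally, $g$ takes each value at most four times, by Rolle's theorem.
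\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Attach to a resonance the vectors $\mathbf v=(b,a)$ and $\mathbf w=(h,k)$. For two resonances,
\begin{equation}\label{eq:wedge}
\mathbf v\wedge\mathbf v'=aa'(x-x'),\qquad\mathbf w\wedge\mathbf w'=2\sqrt{hkh'k'}\,\sinh\pi(\xi-\xi').
\end{equation}
So distinct values of $x$ are $\gg B^{-2}$ apart, and so are distinct values of $\xi$. We may assume $B|I|\gg1$, since otherwise $I$ contains no fraction with denominator at most $B$. The number of resonances is then $O(B^2|I|)$, so we may also assume that $\delta=\tau B^2+B^{-1}$ is small. In that case each of $x$ and $\xi$ determines the other.

Put $D=\delta^{-1/200}$ and divide $I$ into intervals of equal length $\ell\asymp DB^{-2}$. Those with at most two resonances contribute $O(B^2|I|/D)$. Let $J$ be an interval with three resonances $(\mathbf v_j,\mathbf w_j)$. By~\eqref{eq:wedge}, the numbers $r_{ij}=\mathbf v_i\wedge\mathbf v_j$ and $s_{ij}=\mathbf w_i\wedge\mathbf w_j$, $i\neq j$, are nonzero integers of size $O(D)$. The integral bilinear form
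\begin{align*}
L(\mathbf v,\mathbf w)&=r_{13}s_{23}(\mathbf v\wedge\mathbf v_2)(\mathbf w\wedge\mathbf w_1)-r_{23}s_{13}(\mathbf v\wedge\mathbf v_1)(\mathbf w\wedge\mathbf w_2)\\
&=(l_1b+l_2a)h-(l_3b+l_4a)k
\end{align*}
vanishes at the three resonances. Its determinant $n=l_2l_3-l_1l_4=\pm\prod_{i<j}r_{ij}s_{ij}$ satisfies $1\le|n|\ll D^6$. Define $g,g_*\in\mathcal E$ by
\begin{align*}
g(x)&=(l_1x+l_2)e^{\pi x}-(l_3x+l_4)e^{-\pi x},\\
g_*(x)&=(l_1x+l_2)e^{\pi x}+(l_3x+l_4)e^{-\pi x}.
\end{align*}
Direct computation gives
\begin{gather}
L(\mathbf v,\mathbf w)=a\sqrt{hk}\,\big(g(x)\cosh\pi(\xi-x)+g_*(x)\sinh\pi(\xi-x)\big),\label{eq:id1}\\
g'''=3\pi^2g'-2\pi^3g_*,\label{eq:id2}\\
2n=\pi(g_*^2-g^2)+gg_*'-g'g_*.\label{eq:id3}
\end{gather}

Since $g_*(x)=L((x,1),(e^{\pi x},-e^{-\pi x}))$, the first expression for $L$ gives $\|g_*\|_J\ll D^2\cdot B\ell\cdot B\ll D^3$. By~\eqref{eq:id1}, $g(x_j)\ll D^3\tau$. Interpolate $g$ at the three points $x_j$, which are $\gg\ell/D$ apart, and bound the remainder by~\eqref{eq:id2} and Lemma~\ref{lem:remez}(a). We get
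\[
\|g\|_J\ll D^5\tau+\ell^2\|g\|_J+\ell^3D^3,\qquad\text{hence}\qquad\|g\|_J\ll D^6\delta B^{-2}.
\]
In particular $\|g\|_J<\theta$, where $\theta=1/(4B^2)$. Let $J^+$ be the largest interval with $J\subset J^+\subset I$ on which $|g|\le\theta$. As $\theta/|J^+|\ll1/D$, identity~\eqref{eq:id3} and Lemma~\ref{lem:remez}(a) yield
\begin{equation}\label{eq:gstar}
1\ll\|g_*\|_{J^+}\ll D^3.
\end{equation}

We claim that $J^+\ne I$. Otherwise~\eqref{eq:id2} and~\eqref{eq:gstar} give $1\ll\theta|I|^{-3}$, so $|I|<1$ and $I=[Z,2Z]$. Lemma~\ref{lem:remez}(a), applied at $x=0$ to $g$, $g_*$ and $g'$, then shows that
\[
l_2-l_4\ll B^{-2},\qquad l_2+l_4\ll D^3,\qquad l_1-l_3+\pi(l_2+l_4)\ll\frac1{B^2Z}\ll\delta.
\]
Thus $l_2=l_4$, and this integer is nonzero because $n\ne0$. Now~\eqref{eq:mahler} gives $D^{-123}\ll\delta$, which is false for small $\delta$. This proves the claim, and so $\|g\|_{J^+}=\theta$.

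For any resonance in $J^+$, \eqref{eq:id1} and~\eqref{eq:gstar} give $|L(\mathbf v,\mathbf w)|\le\frac12+O(D^3\delta)<1$. Hence $L(\mathbf v,\mathbf w)=0$ and $g(x)\ll D^3\tau\ll D^3\delta\theta$. By Lemma~\ref{lem:remez}(b), the number of resonances in $J^+$ is
\[
\ll1+B^2|J^+|D\delta^{\frac13}\ll B^2|J^+|/D.
\]
The intervals $J^+$ have a subfamily with the same union which covers no point more than twice. Summing over it gives $O(B^2|I|/D)$.
\end{proof}

\begin{lemma}\label{lem:baker}
If a $(B,T^{-1/2})$-resonance exists, then $\log2B\gg\sqrt{\log T}$.
\end{lemma}

\begin{proof}
The number $2\pi(\xi-x)=\log(h/k)+(2ib/a)\log(-1)$ is nonzero because $e^\pi$ is transcendental. Baker's theorem~\cite[Theorem 1]{Bak}, applied to two logarithms in $\mathbb Q(i)$ one of which is $\log(-1)$, bounds its modulus from below by $\exp(-C\log A_0\log(B_0\log A_0))$. Here $A_0\ge4$ bounds the height of $h/k$, and $B_0\ge4$ bounds the height of $2ib/a$. Both may be taken to be $(2B)^{O(1)}$.
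\end{proof}

\section{On joint equidistribution}\label{sec:equi}

Let $X=\SL_2(\R)/\SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, with its invariant probability measure. Let $1/\alpha(\Lambda)$ be the length of a shortest nonzero vector of $\Lambda$. Every lattice vector not proportional to that one has length at least $1$. Put
\[
\Lambda(x,y)=\left\{\left(\frac{ax-b}{\sqrt y},\,a\sqrt y\right):a,b\in\Z\right\},\quad
\mathsf u_r=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad
\mathsf a_P=\begin{pmatrix}P^{\frac12}&0\\0&P^{-\frac12}\end{pmatrix},
\]
so that $\Lambda(x+ry,y/P)=\mathsf a_P\mathsf u_r\Lambda(x,y)$. Define
\[
\Lambda_1(x;Q)=\Lambda(x,1/Q),\qquad\Lambda_2(x;Q)=\Lambda(f(x),f'(x)/Q),\qquad\Lambda_j(x)=\Lambda_j(x;T).
\]
We let $\SL_2(\R)$ act diagonally on $X^2$, and we give $X^2$ the metric induced by a right invariant metric on $\SL_2(\R)^2$. The following is the case of~\cite[Theorem 1.1]{LMW} that we need.

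\begin{theorem}[Lindenstrauss--Mohammadi--Wang]\label{thm:LMW}
There are $A,\kappa_0>0$ and a Sobolev norm $\mathcal S$ with the following property. Let $\mathbf x$ lie in a compact subset of $X^2$, let $R$ be large in terms of this subset, and let $P\ge R^A$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] For all $\Theta\in C_c^\infty(X^2)$ we have $\big|\int_0^1\Theta(\mathsf a_P\mathsf u_r\mathbf x)\,dr-\int_{X^2}\Theta\big|\le\mathcal S(\Theta)R^{-\kappa_0}$.
\item[(2)] The point $\mathbf x$ is within $R^A(\log P)^AP^{-1}$ of a periodic $\SL_2(\R)$-orbit of volume at most $R$.
\end{enumerate}
\end{theorem}

We enlarge $\mathcal S$ so that it dominates the supremum and Lipschitz norms. If the orbit of $(g_1\Z^2,g_2\Z^2)$ is periodic, then $g_2^{-1}g_1$ commensurates $\SL_2(\Z)$. So $\sqrt n\,g_2^{-1}g_1$ is a primitive integral matrix for some integer $n\ge1$, and the volume of the orbit is proportional to $[\SL_2(\Z):\Gamma_0(n)]\ge n$. Thus each point $(\Lambda',\Lambda'')$ of an orbit as in (2) satisfies
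\begin{equation}\label{eq:hecke}
\sqrt n\,\Lambda'\subset\Lambda''\qquad\text{for some integer }1\le n\ll R.
\end{equation}

\begin{proposition}\label{prop:equi}
There is $\kappa>0$ such that for every central $I$, every cut-off $V$ for $I$ and every $\Theta\in C_c^\infty(X^2)$,
\[
\int_IV(x)\Theta(\Lambda_1(x),\Lambda_2(x))\,dx=\int_IV\int_{X^2}\Theta+O\left(|I|\,\mathcal S(\Theta)T^{-\kappa}\right).
\]
\end{proposition}

We need a bound for the time that each lattice spends in the cusp.

\begin{lemma}\label{lem:tail}
Let $I$ be central, $T^{1-\eta/2}\le Q\le T$, $\lambda\ge1$ and $j\in\{1,2\}$. The set of $x\in I$ with $\alpha(\Lambda_j(x;Q))\ge\lambda$ has measure $O(|I|\lambda^{-2})$.
\end{lemma}

\begin{proof}
Let $y\asymp y_0$ with $y_0$ small. If $\alpha(\Lambda(x,y))\ge\lambda$, then $x-b/a\ll\sqrt{y_0}/(\lambda a)$ for some $b$ and some $1\le a\ll1/(\lambda\sqrt{y_0})$. Let $x$ range over an interval $I'$. Suppose either that $|I'|\gg1$, or that $x\asymp|I'|$ on $I'$ and $|I'|/\sqrt{y_0}$ is large. Then $O(a|I'|)$ values of $b$ occur for each $a$; in the second case this is because $b\asymp a|I'|$. Summing over $a$ gives the measure $O(|I'|\lambda^{-2})$. Apply this to $I'=I$ and to $I'=f(I)-1$. In the latter case note that $\Lambda(x,y)$ has period $1$ in $x$ and that $f'$ varies by a bounded factor on $I$.
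\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Divide $I$ into $\lceil|I|T^{1-\eta/2}\rceil$ equal intervals, which form level $0$. Let $M$ be a large fixed integer. Each interval of level $j$ is divided into $M$ equal children of level $j+1$, up to level $j_0=\lfloor\eta\log T/(4\log M)\rfloor$. All lengths $\ell$ which occur satisfy $T^{\eta/4}\ll T\ell\le T^{\eta/2}$. For $J=[x,x+\ell]$ put $\mathbf x_J=(\Lambda_1(x;1/\ell),\Lambda_2(x;1/\ell))$, and let $\beta(J)$ be the sum of the values of $\alpha$ at these two lattices. By Taylor's formula for $f$, if $0\le r\le1$ and $1\le P\le T\ell$, then
\begin{equation}\label{eq:flow}
\big(\Lambda_1(x+r\ell;P/\ell),\Lambda_2(x+r\ell;P/\ell)\big)=(1,g)\,\mathsf a_P\mathsf u_r\mathbf x_J,\qquad g=1+O(T^{-1+\eta}).
\end{equation}

We first return to a fixed compact set, by a contraction inequality of the kind used in~\cite{EMM}. For $v=(q,p)\ne0$ we have $|\mathsf a_M\mathsf u_rv|\ge\max(\sqrt M|q+rp|,|p|/\sqrt M)$. Treating $|p|\le|v|/4$ and $|p|>|v|/4$ separately, we find
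\[
\frac1M\sum_{0\le i<M}|\mathsf a_M\mathsf u_{i/M}v|^{-1}\ll\frac{\log M}{\sqrt M}\,|v|^{-1}.
\]
If $v$ is a shortest vector of $\Lambda$, then $\alpha(\mathsf a_M\mathsf u_r\Lambda)\le|\mathsf a_M\mathsf u_rv|^{-1}+2\sqrt M$. So by~\eqref{eq:flow}, for $M$ large the mean of $\beta$ over the children of $J$ is at most $\beta(J)/4+8\sqrt M$. This is at most $\beta(J)/2$ when $\beta(J)>32\sqrt M$.

Call $J$ \emph{stopped} if $\beta(J)\le32\sqrt M$ and no ancestor of $J$ has this property. By Lemma~\ref{lem:tail} and~\eqref{eq:flow} with $P=1$, the sum of $|J|\beta(J)$ over level $0$ is $O(|I|)$. By induction, the same sum over the intervals of level $j$ without a stopped ancestor is $O(2^{-j}|I|)$. Hence the stopped intervals cover $I$ up to a set of measure $O(2^{-j_0}|I|)=O(|I|T^{-\kappa})$.

For stopped $J$ the point $\mathbf x_J$ lies in a fixed compact set. Apply Theorem~\ref{thm:LMW} with $P=T\ell$ and $R=T^{\kappa_1}$, where $\kappa_1>0$ is small. If (1) holds, then~\eqref{eq:flow} gives the required formula with $J$ in place of $I$, because $V$ varies by $O(T^{-1/2})$ on $J$.

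Suppose that (2) holds, and put $\rho=T^{-\eta/5}$. By~\eqref{eq:hecke},
\[
\sqrt n\,g\,\Lambda_1(x;1/\ell)\subset\Lambda_2(x;1/\ell)\qquad\text{with}\quad n\ll R,\quad g=1+O(\rho).
\]
The lattice $\Lambda_1(x;1/\ell)$ has a bounded basis, hence a primitive vector $(q,p)$ with $p\asymp1$ and $q\ll1$. This vector corresponds to a fraction $b/a=x-\ell q/p$ with $a\asymp\ell^{-1/2}$. Its image under $\sqrt n\,g$ corresponds to integers $h,k$ with
\[
k^2f'(x)\ell\asymp n,\qquad\frac hk=f(x)-f'(x)\ell\left(\frac qp+O(\rho)\right).
\]
Thus $hk\ll R/\ell$ and $\frac1{2\pi}\log(h/k)=b/a+O(\rho\ell)$. After reducing $h/k$ we have a $(B,\tau)$-resonance within $O(\ell)$ of $J$, with $B^2\asymp R/\ell$ and $\tau\asymp\rho\ell$. Each resonance arises from $O(1)$ intervals of length $\ell$. By Proposition~\ref{prop:res}, the stopped intervals of length $\ell$ which satisfy (2) have total length
\[
\ll\ell+|I|R(R\rho)^{\frac1{200}}.
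\]
There are $O(\log T)$ levels, so a sufficiently small $\kappa_1$ completes the proof.
\end{proof}

\section{Estimation of the three frequency ranges}\label{sec:est}

\subsection{Bounding the low frequencies}

We prove Proposition~\ref{prop:low}. Vorono\"i's formula~\cite[Chapter 3]{Ivic} states that for $t\ge1$, $t\notin\Z$,
\begin{equation}\label{eq:voronoi}
\Delta(t)-\frac14=\frac{t^{\frac14}}{\pi\sqrt2}\sum_{m\ge1}\frac{d(m)}{m^{\frac34}}\cos\left(4\pi\sqrt{mt}-\frac\pi4\right)+O\left(t^{-\frac14}\right),
\end{equation}
and the series converges boundedly on bounded intervals. Atkinson's formula~\cite{Atk}, see also~\cite[Theorem 15.1]{Ivic}, states that for $T/2\le t\le3T$,
\begin{multline}\label{eq:atkinson}
E(t)=\left(\frac{2t}\pi\right)^{\frac14}\sum_{n\le T}(-1)^n\frac{d(n)}{n^{\frac34}}\,\mathcal A\left(\frac{\pi n}{2t}\right)\cos\theta_n(t)\\
-2\sum_{n\le N'(t)}\frac{d(n)}{\sqrt n\,\log\frac t{2\pi n}}\cos\left(t\log\frac t{2\pi n}-t+\frac\pi4\right)+O(\log^2T),
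\end{multline}
where
\begin{gather*}
\mathcal A(z)=\frac{(1+z)^{-\frac14}\sqrt z}{\arsinh\sqrt z},\qquad N'(t)=\frac t{2\pi}+\frac T2-\sqrt{\frac{T^2}4+\frac{Tt}{2\pi}},\\
\theta_n(t)=2t\arsinh\sqrt{\frac{\pi n}{2t}}+\sqrt{\pi^2n^2+2\pi nt}-\frac\pi4.
\end{gather*}
Note that $\theta_n'(t)=2\arsinh\sqrt{\pi n/(2t)}$.

Let $\varrho$ be the Schwartz function with $\widehat\varrho=V_0$. Then $\|\varrho\|_1\ll1$, and the integral in Proposition~\ref{prop:low} is $\int(F*\varrho)G$. Put $N=T^{4\eta}$ and write $F=F_1+F_2+F_3$. The three parts come from the terms $m\le N$, the terms $m>N$, and the error term of~\eqref{eq:voronoi}.

By~\eqref{eq:norms}, $F_3$ contributes $O(T^{3/4}\log T)$. For $|x|\le4Z_0$ the first derivative test gives
\[
\widehat{F_2}(x)\ll T^{\frac34}\sum_{m>N}d(m)m^{-\frac54}\ll T^{\frac34-\eta+\varepsilon}.
\]
So $F_2$ contributes $\ll Z_0^{1/2}T^{3/4-\eta+\varepsilon}\|G\|_2\ll T^{1-\eta/2+2\varepsilon}$.

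Let $\Delta_N(t)$ be the part $m\le N$ of the series in~\eqref{eq:voronoi}. The function $\varrho(v)$ is negligible for $|v|>\sqrt T$. To deal with $F_1$, it therefore suffices to prove that
\begin{equation}\label{eq:lowgoal}
\int_T^{T_1}\Delta_N(t)\left(\log\frac{t+v}{2\pi}+2\gamma+E'(t+v)\right)dt\ll T^{\frac45}\qquad(|v|\le\sqrt T).
\end{equation}
The part without $E'$ is $O(T^{3/4}\log T)$ by the first derivative test. In the other part we integrate by parts, using
\[
\Delta_N'(t)=-\sqrt2\,t^{-\frac14}\sum_{m\le N}\frac{d(m)}{m^{\frac14}}\sin\left(4\pi\sqrt{mt}-\frac\pi4\right)+O\left(NT^{-\frac34}\right).
\]
The boundary terms and the last error term give $O(NT^{3/4}\log T)$. So~\eqref{eq:lowgoal} will follow from
\begin{equation}\label{eq:lowgoal2}
\int_T^{T_1}t^{-\frac14}E(t+v)e^{\pm4\pi i\sqrt{mt}}\,dt\ll T^{\frac34}\log^2T\qquad(1\le m\le N).
\end{equation}

Insert~\eqref{eq:atkinson}; its error term is acceptable. Since $N'$ is increasing, each $n$ in the second sum occurs for $t$ in an interval. On that interval $\log((t+v)/2\pi n)\gg1$, so the second sum contributes $O(T^{1/4}\log T)$ by the first derivative test. In the first sum substitute $t=y^2$. The term with index $n$ is then $d(n)n^{-3/4}$ times integrals whose amplitude has size and total variation $O(\sqrt T)$. Up to sign, their phase is
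\[
\psi(y)=\theta_n(y^2+v)\pm4\pi\sqrt m\,y.
\]
If $n>CN$ with $C$ large, then $\psi'\asymp\sqrt n$ and $\psi''\ll\sqrt{n/T}$. One integration by parts shows that these terms contribute $O(\sqrt T)$. If $n\le CN$, then
\[
\psi'(y)=2\sqrt{2\pi}\left(\sqrt n\pm\sqrt{2\pi m}\right)+O\left(N^{\frac32}T^{-\frac12}\right),\qquad\psi''(y)\ll N^{\frac32}T^{-1}.
\]
By~\eqref{eq:mahler} we have $|\psi'|\gg N^{-42}$, and these terms contribute $\ll N^{43}\sqrt T\le T^{3/4}$. This proves~\eqref{eq:lowgoal2} and Proposition~\ref{prop:low}.

\subsection{Bounding the middle frequencies}

We prove Proposition~\ref{prop:band} for central $I$. Fix a smooth $\omega:(0,\infty)\to[0,1]$ with $\omega(r)+\omega(1/r)=1$ and $\omega(r)=0$ for $r\ge2$.

\begin{lemma}\label{lem:auto}
Let $H\ge1$, and let $W$ be smooth and supported in $[1/2,3]$, with $W^{(j)}\ll_jH^j$. There is a smooth function $\Psi(\Lambda)=\sum_{v\in\Lambda\ \mathrm{primitive}}\Phi(v)$ on $X$ such that
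\[
\sum_nd(n)W(ny)e(-nx)=y^{-\frac12}\Psi(\Lambda(x,y)),\qquad\int_X\Psi=0.
\]
The function $\Phi(q,p)$ vanishes unless $0<p<3$, and for every $A\geq0$
\begin{equation}\label{eq:Phi}
\Phi(q,p)\ll_A\frac{\log(4/p)}p\left(1+\frac{|q|}{Hp}\right)^{-A}.
\end{equation}
The vectors with $|v|\ge1$ contribute $O(H^4)$ to $\Psi$, and $\Psi\ll H^4\alpha\log(2+\alpha)$. The derivatives of $\Psi$ of order $j$ are $O_j(H^{C_j}\alpha^2)$.
\end{lemma}

\begin{proof}
The sum equals $2\sum_{a,a'\ge1}\omega(a/a')W(aa'y)e(-aa'x)$. Poisson summation in $a'$ turns it into $y^{-1/2}\sum_{0\ne v\in\Lambda(x,y)}\phi(v)$, where $\phi(q,p)=0$ for $p\le0$ and
\[
\phi(q,p)=\frac2p\int W(z)\,\omega(p^2/z)\,e(-zq/p)\,dz\qquad(p>0).
\]
This vanishes for $p\ge3$, and integration by parts bounds it by $p^{-1}(1+|q|/Hp)^{-A}$. Hence $\Phi(v)=\sum_{k\ge1}\phi(kv)$ satisfies~\eqref{eq:Phi}. Since $1+|q|/p\asymp|v|/p\gg1+|v|$, the case $A=4$ gives
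\[
\Phi(v)\ll H^4|v|^{-1}(1+|v|)^{-2}\log(2+|v|^{-1}).
\]
A unimodular lattice has $O(1+r^2)$ primitive vectors of length at most $r$, and the bounds for $\Psi$ follow. In the same way $\phi$ is smooth on $\R^2\setminus\{0\}$, and its derivatives of order $j$ are $\ll H^{C_j}|v|^{-1-j}(1+|v|)^{-2}$. This gives the bounds for the derivatives of $\Psi$. Finally, $\phi$ is integrable, and $\int\phi(q,p)\,dq=0$ because $W$ vanishes near $0$. Siegel's formula~\cite{Sie} gives $\int_X\Psi=\int_{\R^2}\phi=0$.
\end{proof}

Let $H=T^{\kappa_2}$ with a small $\kappa_2>0$, and let $\Omega=H^{20}$. Let $W$ be the convolution of $1_{(1,T_1/T]}$ with a smooth probability density at scale $1/H$, supported in $[-1/H,1/H]$. Let $\Psi_1,\Phi_1$ be given by Lemma~\ref{lem:auto} for $W$. Let $\Psi_2,\Phi_2$ be given by the same lemma for $w$, with $1$ in place of $H$. Then
\[
S_1(x):=\sum_nd(n)W(n/T)e(-nx)=\sqrt T\,\Psi_1(\Lambda_1(x)),\qquad\Xi(x)=\sqrt{2\pi T}\,\Psi_2(\Lambda_2(x)).
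\]
Write $\alpha_j=\alpha(\Lambda_j(x))$, so that $\alpha_j\le\sqrt T$. Lemmas~\ref{lem:tail} and~\ref{lem:auto} give~\eqref{eq:Xi2}. The difference $S-S_1$ is an average of differences of two sums of the kind in Lemma~\ref{lem:short}. So replacing $S$ by $S_1$ in~\eqref{eq:band} costs $O(|I|T^{1+\varepsilon}H^{-1/4})$, and it remains to prove
\begin{equation}\label{eq:mid}
\int_IV(x)\Psi_1(\Lambda_1(x))\overline{\Psi_2(\Lambda_2(x))}\,dx\ll|I|e^{-c\sqrt{\log T}}.
\end{equation}

The function $\vartheta(\Lambda)=1-\frac12\sum_{v\ \mathrm{primitive}}\omega(\Omega|v|)$ is smooth and takes values in $[0,1]$. It equals $1$ for $\alpha\le\Omega/2$ and $0$ for $\alpha\ge2\Omega$. Put $\Theta=(\vartheta\Psi_1)\otimes(\vartheta\overline{\Psi_2})$. Then $\mathcal S(\Theta)\ll H^C$. The functions $\Psi_j$ have mean zero, and the set $\{\alpha\ge\lambda\}$ has measure $O(\lambda^{-2})$ in $X$, so $\int_{X^2}\Theta\ll H^4\Omega^{-1}$. For small $\kappa_2$, Proposition~\ref{prop:equi} shows that $\Theta$ contributes $O(|I|/H)$ to~\eqref{eq:mid}.

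It remains to integrate $|\Psi_1\Psi_2|$ over the set where $\max\alpha_j\ge\Omega/2$. By Lemma~\ref{lem:tail}, the integral of $\alpha_j$ over $\{x\in I:\alpha_j\ge\lambda\}$ is $O(|I|/\lambda)$. So the part with $\min\alpha_j\le\Omega^{1/2}$ contributes $O(|I|H^4\Omega^{-1/2}\log^2T)$.

Let $I^*$ be the set of $x\in I$ at which both $\alpha_j$ exceed $\Omega^{1/2}$. There $\Psi_j=\Phi_j(v_j)+O(H^4)$, where $v_j=(q_j,p_j)$ is the shortest vector with $p_j>0$. The products involving $O(H^4)$ contribute $O(|I|H^8\Omega^{-1/2}\log T)$. We are left with
\[
\mathcal R=\int_{I^*}|\Phi_1(v_1)\Phi_2(v_2)|\,dx.
\]
The vectors $v_1,v_2$ correspond to reduced fractions $b/a$ and $h/k$, with
\[
p_1=\frac a{\sqrt T},\quad\frac{q_1}{p_1}=T\left(x-\frac ba\right),\quad p_2=k\sqrt{\frac{f'(x)}T},\quad\frac{q_2}{p_2}=\frac T{f'(x)}\left(f(x)-\frac hk\right).
\]
By~\eqref{eq:Phi} with large $A$, we may discard the $x$ for which some $|q_j|/p_j$ exceeds $H^2$, at a cost $O(T^{-10})$. For the remaining $x$ we have $p_2\asymp\sqrt{hk/T}$ and $|q_2|/p_2\asymp T|x-\xi|$, where $\xi=\frac1{2\pi}\log(h/k)$. Use~\eqref{eq:Phi} with $A=0$ for $\Phi_1$ and with $A=2$ for $\Phi_2$, and integrate over $x$. This gives
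\begin{equation}\label{eq:R}
\mathcal R\ll T^{-10}+\log^2T\sum\frac1{a\sqrt{hk}}.
\end{equation}
The sum is over pairs with $a^2,hk\ll T/\Omega$ and $b/a-\xi\ll H^2/T$, such that $b/a$ lies in $I$ or in one of the two adjacent admissible intervals.

Let $\mathcal N$ count the pairs with $a\asymp A_1$ and $\sqrt{hk}\asymp A_2$, and put $B=\max(A_1,A_2)$. Since $\Omega/H^2$ is large, \eqref{eq:wedge} shows that each fraction of a pair determines the other. There are $O(A_1^2|I|)$ possible fractions $b/a$. There are $O(A_2^2|I|)$ possible fractions $h/k$, because $k\ll A_2f(Z)^{-1/2}$ and $1\le h-k\ll kf(Z)|I|$. Together with Proposition~\ref{prop:res} this gives
\[
\mathcal N\ll\min(A_1,A_2)^2|I|,\qquad\mathcal N\ll B^2|I|\left(H^2\Omega^{-1}+B^{-1}\right)^{\frac1{200}}.
\]
The geometric mean of these bounds is
\[
\mathcal N\ll A_1A_2|I|\left(H^2\Omega^{-1}+B^{-1}\right)^{\frac1{400}}.
\]
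By Lemma~\ref{lem:baker}, $\mathcal N=0$ unless $\log B\gg\sqrt{\log T}$. Summing~\eqref{eq:R} over the $O(\log^2T)$ dyadic ranges gives $\mathcal R\ll|I|e^{-c\sqrt{\log T}}$. This proves~\eqref{eq:mid}.

\subsection{Bounding the high frequencies}

We prove Proposition~\ref{prop:band} when $f(Z)>T^{1-\eta}$. Here $|I|=1$, so~\eqref{eq:Xi2} follows from Lemma~\ref{lem:Xi} and~\eqref{eq:norms}. The integral in~\eqref{eq:band} equals
\[
2\pi\sum_{m\le T^\eta}d(m)\sum_{T<n\le T_1}d(n)\int V(x)e^{\pi x}w\left(\frac{2\pi mf(x)}T\right)e(mf(x)-nx)\,dx.
\]
On the support $mf(x)\asymp T$, and the stationary point is $x_n=\frac1{2\pi}\log\frac n{2\pi m}$. By stationary phase the inner integral is
\[
\frac{V(x_n)}{2\pi\sqrt m}\,e\left(\frac18+\frac n{2\pi}-\frac n{2\pi}\log\frac n{2\pi m}\right)+O\left(\frac1T\right).
\]
Remove $V(x_n)$ by partial summation and write $n=aa'$ with $a\le a'$. The third derivative of the phase with respect to $a'$ has size $a^3T^{-2}$. By van der Corput's test~\cite[Theorem 5.11]{Tit}, the sum over $a'$ is $\ll T^{2/3}a^{-1/2}+T^{5/6}a^{-1}$. Summing over $a\le\sqrt{2T}$ and over $m$ bounds the integral in~\eqref{eq:band} by $O(T^{11/12+\eta})$. The proof of Proposition~\ref{prop:band} is complete.

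\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:discrete} and of Corollary~\ref{cor:E}}\label{sec:proofs}

On $[0,\log T]$ write $1-V_0$ as a sum of $O(\log T)$ cut-offs for admissible intervals with $Z\ge Z_0$. If $V$ is a cut-off for $I$, then so is $ZV(x)/x$, and $|I|\le\min(Z,1)$. Hence Proposition~\ref{prop:band} gives, for $\nu\in\{0,1\}$,
\begin{equation}\label{eq:sum}
\int_0^\infty(1-V_0(x))S(x)\overline{\Xi(x)}\,\frac{dx}{x^\nu}\ll Te^{-c\sqrt{\log T}},\qquad\int_{Z_0}^\infty|\Xi(x)|\,\frac{dx}x\ll T^{\frac12+\varepsilon}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F$ and $G$ are real, Parseval's identity gives
\[
\int_T^{T_1}\left(\Delta(t)-\tfrac14\right)\zz{t}dt=\int_\R V_0\widehat F\,\overline{\widehat G}+2\Re\int_0^\infty(1-V_0)\widehat F\,\overline{\widehat G}.
\]
The first term is bounded by Proposition~\ref{prop:low}. In the second, replacing $\widehat G$ by $\Xi$ costs $O(T^{5/6+\varepsilon})$, by Lemma~\ref{lem:Xi} and~\eqref{eq:norms}. Replacing $\widehat F(x)$ by $S(x)/(2\pi ix)$ then costs $O(T^{1-\eta+\varepsilon})$, by~\eqref{eq:Fhat} and the second bound in~\eqref{eq:sum}. The first bound in~\eqref{eq:sum} with $\nu=1$ now applies. Summation over dyadic intervals gives
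\begin{equation}\label{eq:centered}
\int_1^T\left(\Delta(t)-\tfrac14\right)\zz{t}dt\ll Te^{-c\sqrt{\log T}}.
\end{equation}
The theorem follows from $E(T)\ll T^{1/2}\log T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Fourier inversion,
\[
\sum_{T<n\le T_1}d(n)G(n)-\int_T^{T_1}(\log t+2\gamma)G(t)\,dt=\int_\R(S-S_0)\overline{\widehat G}.
\]
By~\eqref{eq:norms} and~\eqref{eq:Fhat} we have $\|V_0(S-S_0)\|_2\ll T^{1/3+\eta+\varepsilon}$. So the part weighted by $V_0$ is $O(T^{5/6+2\eta})$. Cauchy's integral formula gives $G^{(10)}\ll T$, hence $\widehat G(x)\ll T^2|x|^{-10}$, and the range $|x|>\sqrt T$ contributes $O(1)$. The norm of $S-S_0$ in $L^2[Z_0,\sqrt T]$ is $O(T^{3/4+\varepsilon})$. By Lemma~\ref{lem:Xi}, we may replace $\widehat G$ by $\Xi$ on this interval with an error of the same size. Now~\eqref{eq:sum} bounds the term with $S_0$ by $O(T^{1/2+\varepsilon})$, and the term with $S$ by $O(Te^{-c\sqrt{\log T}})$. Negative $x$ give the complex conjugate.

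It remains to sum over dyadic intervals, and to note that
\[
\zz{t}=\log\frac t{2\pi}+2\gamma+E'(t),\qquad\int_1^T(\log t+2\gamma)E'(t)\,dt\ll T^{\frac12}\log^2T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Integration by parts gives
\[
\sum_{n\le T}d(n)E(n)=\int_1^TE(t)(\log t+2\gamma)\,dt-\int_1^T\left(\Delta(t)-\tfrac14\right)E'(t)\,dt+O\left(T^{\frac56+\varepsilon}\right).
\]
Hafner and Ivi\'c~\cite{HI} proved that $\int_1^TE(t)\,dt=\pi T+O(T^{3/4})$, which evaluates the first integral. The second is bounded by~\eqref{eq:centered}, because termwise integration of~\eqref{eq:voronoi} gives $\int_1^T(\Delta(t)-\frac14)(\log\frac t{2\pi}+2\gamma)\,dt\ll T^{3/4}\log T$.
\end{proof}

\end{document}
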